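\documentclass[12pt,a4paper]{amsart}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{amssymb,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{The fundamental gap of large domains and the growth of volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homogeneous Riemannian manifolds in which large balls have a fundamental gap of the Euclidean order $D^{-2}$: they are those of polynomial volume growth. In every other noncompact homogeneous manifold, all bounded domains with $\lambda_1$ close to the bottom $\lambda_0$ of the spectrum satisfy $\lambda_2-\lambda_1\le C(\lambda_1-\lambda_0)^{3/2}$. The exponent is optimal in every symmetric space of noncompact type, where we show that the gap of a ball of radius $R$ has order exactly $R^{-3}$. In rank at least two there are horoconvex domains with gap $O(D^{-5})$, in contrast with $\HH^n$. We also show that, among normal covers of closed manifolds, the ratio $\lambda_2/\lambda_1$ characterizes those with virtually nilpotent deck group.
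\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete, connected, noncompact Riemannian manifold of dimension at least two, and let $\lambda_0$ be the bottom of the $L^2$ spectrum of $-\Delta$ on $X$. A bounded open set $\Omega\subset X$ has Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\cdots$, and its \emph{fundamental gap} is
\[
\Gamma(\Omega)=\lambda_2(\Omega)-\lambda_1(\Omega).
\]

Andrews and Clutterbuck \cite{AC} proved that $\Gamma\ge3\pi^2/D^2$ for convex domains of diameter $D$ in $\R^n$, and the same bound holds in $\mathbb S^n$ \cite{SWW,HWZ,DSW}. Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler \cite{B1} found that it fails in $\HH^2$. In negative curvature, thin convex domains can even have arbitrarily small gap \cite{B2,KN}.

There is a second way for the Euclidean bound to fail, and it affects round domains. Nguyen, Stancu and Wei \cite{NSW} showed that $\Gamma\le CD^{-3}$ for large balls in $\HH^n$. Through the comparison theorem of Benguria and Linde \cite{BL}, they obtained the same bound for large \emph{horoconvex} domains, that is, intersections of horoballs. After a first lower bound by Khan and Tuerkoen \cite{KT}, the matching estimate $\Gamma\ge cD^{-3}$ was proved by Dai, Ennis, Nguyen and Wei \cite{DENW} and by Park \cite{Park}. The $D^{-3}$ estimates rest on separation of variables and symmetrization, so they do not reveal which feature of $\HH^n$ costs a power of $D$.

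We show that this feature is the exponential growth of volume. Recall that the volume growth of a homogeneous manifold is either polynomial or exponential. Throughout, $B_R$ is the ball of radius $R$ about a base point $o$, and $c,C$ are positive constants that depend only on $X$ and $o$.

\begin{theorem}\label{main}
Let $X$ be a noncompact homogeneous Riemannian manifold.
\begin{enumerate}
\item[(i)] If $X$ has polynomial growth, then $cR^{-2}\le\Gamma(B_R)\le CR^{-2}$ for all large $R$.
\item[(ii)] If $X$ has exponential growth, then every bounded open set satisfies
\begin{equation}\label{universal}
\lambda_k-\lambda_1\le Ck\,(\lambda_1-\lambda_0)^{3/2}
\end{equation}
for all $k$ such that $k(\lambda_1-\lambda_0)^{3/2}\le c$. In particular, for large $R$, we have $\Gamma(\Omega)\le CR^{-3}$ whenever $\Omega$ contains a ball of radius $R$.
\end{enumerate}
\end{theorem}

Part (ii) assumes nothing about the curvature of $X$ or the shape of $\Omega$, and it allows $\lambda_0=0$. Among the Thurston geometries, $\R^3$, $\mathbb S^2\times\R$ and Nil fall under (i), while $\HH^3$, $\HH^2\times\R$, $\widetilde{SL_2}(\R)$ and Sol fall under (ii).

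The next theorem shows that the exponents in (ii) are optimal. It also shows that the lower bound of \cite{DENW,Park} is false in every symmetric space of noncompact type and higher rank.

\begin{theorem}\label{symmetric}
Let $X$ be a symmetric space of noncompact type.
\begin{enumerate}
\item[(i)] For all large $R$ we have $cR^{-3}\le\Gamma(B_R)\le CR^{-3}$.
\item[(ii)] If the rank of $X$ is at least two, there are horoconvex domains of arbitrarily large diameter $D$ and inradius at least $cD$ for which $\Gamma\le CD^{-5}$.
\end{enumerate}
\end{theorem}

Finally, the first two eigenvalues detect polynomial growth even without a Lie group. Call an open set $\Omega$ \emph{$R$-round} if $B_R\subset\Omega\subset B_{R+1}$.

\begin{theorem}\label{covers}
Let $X$ be a normal Riemannian cover of a closed manifold, with infinite deck group $G$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is virtually nilpotent.
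\item[(b)] There is $c>0$ such that $\lambda_2\ge(1+c)\lambda_1$ for all $R$-round sets with $R$ large.
\end{enumerate}
If $X$ has finite asymptotic Assouad--Nagata dimension, they are also equivalent to:
\begin{enumerate}
\item[(c)] There is $c>0$ such that $\Gamma\ge cR^{-2}$ for all $R$-round sets with $R$ large.
\end{enumerate}
Moreover, Theorem \ref{main}(ii) holds for $X$ when $G$ is virtually polycyclic and not virtually nilpotent.
\end{theorem}

Our starting point is the proof in \cite{B1}. There the gap is controlled by a quotient equal to $\int u^2\sin^2\theta$, where $u$ is a normalized eigenfunction and $\theta$ is the polar angle in the half-plane, and this quotient is shown to be at most $1-\delta$. We construct an analogue of $\sin\theta$ on each space in Theorem \ref{main}(ii). We then bound the corresponding integral by $C(\lambda_1-\lambda_0)^{3/2}$ for the first eigenfunction of any domain.

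For $X=\HH^n$ and $k=2$, inequality \eqref{universal} follows from \cite{BL,NSW}. Xia \cite{Xia} studied the Payne--P\'olya--Weinberger problem for Hopf-symmetric sets in rank one, and Hua and Yadin \cite{HY} proved universal eigenvalue inequalities on certain discrete groups. The exponent $3/2$ is familiar from heat kernel decay on Lie groups \cite{Bou,Var}. Theorem \ref{main}(i) is the easy half of the dichotomy, and is close to results of Lierl and Saloff-Coste \cite{LS} for inner uniform domains. We do not know whether the dimension hypothesis is needed for (c), and we give no lower bound for general horoconvex domains in higher rank.

Section \ref{spaces} introduces the substitute for half-plane coordinates. Section \ref{first} contains the estimates on the first eigenvalue and eigenfunction. The upper bounds for the gap are proved in Section \ref{above} and the lower bounds in Section \ref{below}. Section \ref{coversection} treats covers. The quoted results, labelled (A1)--(A7), are stated in the Appendix.

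\section{The spaces and their coordinates}\label{spaces}

In this section $X$ has exponential growth. It is either homogeneous or a normal cover of a closed manifold with virtually polycyclic deck group.

\subsection{The group}
The algebraic part of the next lemma is classical (compare \cite{AM}).

\begin{lemma}\label{group}
There are a closed solvable group $S$ of isometries acting cocompactly on $X$ and a continuous action
\[
\sigma(s)\zeta=a(s)\zeta+\sigma(s)0
\]
of $S$ on $\CC$ by affine maps, such that $|a|\not\equiv1$ and no point of $\CC$ is fixed by all of $S$.
\end{lemma}

\begin{proof}
First let $Q$ be a connected solvable Lie group of exponential growth. Let $\mathfrak q$ be its Lie algebra and $\mathfrak n=[\mathfrak q,\mathfrak q]$. By (A1), some weight of $\mathfrak q$ on $\mathfrak n\otimes\CC$ has nonzero real part. Since $\mathfrak n$ is nilpotent, these weights are sums of weights on $(\mathfrak n/[\mathfrak n,\mathfrak n])\otimes\CC$, where $\mathfrak q$ acts by commuting operators. So there are real-linear maps $\alpha:\mathfrak q/\mathfrak n\to\CC$ and $l:\mathfrak n\to\CC$ with $\operatorname{Re}\alpha\ne0$, $l\neq0$ and
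\[
l([Y,Y'])=\alpha(Y)\,l(Y')\qquad(Y\in\mathfrak q,\ Y'\in\mathfrak n).
\]
Fix $Y_0$ with $\alpha(Y_0)\ne0$ and extend $l$ to $\mathfrak q$ by $l(Y)=l([Y_0,Y])/\alpha(Y_0)$. The Jacobi identity gives $l([Y,Y'])=\alpha(Y)l(Y')-\alpha(Y')l(Y)$ on $\mathfrak q$. Thus $(\alpha,l)$ integrates to an affine action of the universal cover of $Q$. The image contains a nontrivial translation and a map with $|a|\ne1$. Only the identity commutes with both, so the action descends to $Q$.

Suppose $X$ is homogeneous. Let $G$ be the identity component of its isometry group, and let $\overline G$ be the quotient of $G/\mathrm{Rad}(G)$ by its centre. If $\overline G$ is compact, then $\mathrm{Rad}(G)$ is cocompact, and we take $S=Q=\mathrm{Rad}(G)$. Otherwise we take $Q=AN$ in an Iwasawa decomposition of $\overline G$, and let $S$ be its preimage in $G$.

In the polycyclic case, (A1) gives a subgroup $S$ of finite index in the deck group which is a cocompact lattice in such a $Q$. If $|a|\equiv1$ on $S$, the homomorphism $\log|a|$ would be bounded on $Q$. If $S$ fixed a point, $Q$ would have a bounded orbit. Both are impossible.
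\end{proof}

\subsection{The coordinates}
Let $ds$ be a left Haar measure on $S$. Its image under inversion is a right Haar measure $d_rs=m(s)^{-1}ds$, where $m$ is the modular function. For a bounded, compactly supported function $w$ on $X$, the function $\overline w(x)=\int_Sw(s^{-1}x)\,ds$ is bounded and $S$-invariant. By cocompactness we can fix $\beta\in C_c^\infty(X)$ with $\beta\ge0$ and $\overline\beta=1$.

Suppose $d\mu=h^2dx$, where $h$ is smooth, positive, and
\begin{equation}\label{multiplier}
h(sx)=m(s)^{-1/2}h(x).
\end{equation}
The substitution $x=sy$ gives
\begin{equation}\label{unfold}
\int_S\int_XF(sy)\,w(y)\,d\mu(y)\,d_rs=\int_XF\,\overline w\,d\mu .
\end{equation}
Let $F_0$ be an invariant function and $Y$ an invariant vector field. Taking $F=F_0\beta$, and noting that $\overline{\langle Y,\nabla w\rangle}=\langle Y,\nabla\overline w\rangle$ for smooth $w$, we get
\begin{equation}\label{invariant}
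\int F_0w\,d\mu=\int F_0\overline w\,\beta\,d\mu,\qquad
\int\langle Y,\nabla w\rangle\,d\mu=\int\langle Y,\nabla\overline w\rangle\,\beta\,d\mu .
\end{equation}
We write $L=h^{-2}\operatorname{div}(h^2\nabla\,\cdot\,)$. This operator commutes with $S$. The following lemma adapts standard arguments for periodic operators \cite{LP,Bro}.

\begin{lemma}\label{coordinates}
There are smooth functions $h>0$, $t:X\to\R$ and $z:X\to\CC$ such that \eqref{multiplier} holds, $\int\beta\,d\mu=1$, and
\[
-\Delta h=\lambda_0h,\qquad Lt=0,\qquad t(sx)=t(x)+\log|a(s)|,\qquad z(sx)=\sigma(s)z(x).
\]
\end{lemma}

\begin{proof}
Integrate $m(s)^{-1/2}$, $\log|a(s)|$ and $\sigma(s)0$ against $\beta(s^{-1}x)\,ds$. This gives smooth functions $h_0$, $t_0$ and $z$ with the required transformation rules.

Let $\mathcal H$ be the space of invariant functions in $H^1_{\rm loc}$. By \eqref{invariant}, the norm defined by $\int(|\nabla v|^2+v^2)\beta h_0^2\,dx$ on $\mathcal H$ is equivalent to the $H^1$ norm on any bounded domain containing $\supp\beta$. The same is true of each of the two terms separately. Hence Rellich's theorem and the Poincar\'e inequality hold on $\mathcal H$.

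Minimize $\int(|\nabla v|^2-v^2\Delta h_0/h_0)\beta h_0^2\,dx$ over $v\in\mathcal H$ with $\int v^2\beta h_0^2\,dx=1$. By \eqref{invariant}, a minimizer $v\ge0$ solves its Euler--Lagrange equation weakly on $X$. So $h=h_0v$ is smooth and positive, and $-\Delta h=\lambda_*h$ for some $\lambda_*$. With this $h$, minimize $\int|\nabla(t_0+v)|^2\beta\,d\mu$ over $v\in\mathcal H$. By \eqref{invariant} again, $t=t_0+v$ satisfies $Lt=0$.

For compactly supported $f$ we have
\begin{equation}\label{transform}
\int|\nabla(hf)|^2dx-\lambda_*\int(hf)^2dx=\int|\nabla f|^2d\mu ,
\end{equation}
so $\lambda_*\le\lambda_0$. For the converse, let $P\subset S$ be the compact set of $g$ such that $g\supp\beta$ meets $\supp\beta$. Since $S$ is amenable, for each $\eta>0$ there is a unit vector $\xi\in C_c(S)$ of $L^2(d_rs)$ with $\|\xi(\cdot\,g)-\xi\|\le\eta$ for $g\in P$. Put $f(x)=\int\beta(s^{-1}x)\xi(s)\,ds$. Then
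\[
f(sy)-\xi(s)=\int_S\beta(g^{-1}y)\,\big(\xi(sg)-\xi(s)\big)\,dg .
\]
For $y\in\supp\beta$, both this quantity and $|\nabla f|(sy)$ are bounded by $C\int_P|\xi(sg)-\xi(s)|\,dg$. By \eqref{unfold}, $\|f\|\ge1-C\eta$ and $\|\nabla f\|\le C\eta$ in $L^2(\mu)$. Hence $\lambda_*=\lambda_0$.
\end{proof}

For $\zeta\in\CC$ define
\[
q_\zeta=e^{2t}+|z-\zeta|^2,\qquad N_\zeta=e^{-t}q_\zeta^{1/2}\ge1 .
\]
In the half-plane one can take $z=x$ and $t=\log y$, and then $N_0=\csc\theta$.

The functions $|\nabla t|$, $e^{-t}|\nabla z|$ and $e^{-t}|Lz|$ are invariant, hence bounded. It follows that $|\nabla q_\zeta|+|Lq_\zeta|\le Ce^tq_\zeta^{1/2}$. Since $Lt=0$, we conclude that
\begin{equation}\label{derivatives}
|\nabla\log q_\zeta|+|L\log N_\zeta|\le C/N_\zeta ,
\end{equation}
with $C$ independent of $\zeta$.

\section{Estimates on the first eigenvalue and eigenfunction}\label{first}

We always denote by $u\ge0$ a first eigenfunction of $\Omega$ with $\int u^2dx=1$. For $f\in H^1\cap L^\infty$, testing its equation against $f^2u$ gives
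\begin{equation}\label{ground}
\int|\nabla(fu)|^2dx-\lambda_1\int(fu)^2dx=\int|\nabla f|^2u^2dx .
\end{equation}
Therefore
\begin{equation}\label{poincare}
\Gamma(\Omega)\,\min_{b\in\R}\int(f-b)^2u^2dx\le\int|\nabla f|^2u^2dx .
\end{equation}
If $\Omega$ is connected, $\Gamma(\Omega)$ is the best constant here, even among smooth $f$.

\subsection{Rough estimate of the first eigenvalue}

\begin{lemma}\label{rough}
Suppose $X$ has a cocompact isometry group and finite asymptotic Assouad--Nagata dimension. If $R$ is large and $\Omega$ contains a ball of radius $R$, then $\lambda_1(\Omega)-\lambda_0\le CR^{-2}$.
\end{lemma}

\begin{proof}
Take the cover $\{U_i\}$ of (A2) at scale $r$. Normalize the functions $(r-\dist(\cdot,U_i))_+$ to obtain $\chi_i$ with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le Cr^{-2}$. For $f\in C_c^\infty(X)$,
\[
\sum_i\int|\nabla(\chi_if)|^2\le\int|\nabla f|^2+Cr^{-2}\int f^2 .
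\]
So some ball of radius $Cr$ has $\lambda_1\le\lambda_0+Cr^{-2}$. If $r$ is a small multiple of $R$, an isometry moves this ball into $\Omega$.
\end{proof}

By (A2), the lemma applies to the spaces of Section \ref{spaces}. We work on those spaces for the rest of this section.

\subsection{A Hardy inequality}
The next inequality is a coarse form of the Poincar\'e--Hardy inequalities on $\HH^n$ \cite{BGG}.

\begin{lemma}\label{hardy}
For all $\zeta\in\CC$ and all compactly supported $f\in H^1(X)$,
\[
\int\frac{f^2}{(1+\log N_\zeta)^2}\,d\mu\le C\int|\nabla f|^2d\mu .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{group} there are $g_1\in S$ with $|a(g_1)|>1$ and a conjugate $g_2$ with a different fixed point in $\CC$. Let $\mathbb D$ be an open disc centred at the first fixed point and containing the second. After replacing $g_1,g_2$ by powers, the discs $\sigma(g_1)^{-1}\mathbb D$ and $\sigma(g_2)^{-1}\mathbb D$ are disjoint subsets of $\mathbb D$.

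Fix a smooth bounded domain $U$ containing $\supp\beta$ and its images under $g_1$ and $g_2$. Define nonnegative functions on $S$ by
\[
F(s)^2=\int f(sy)^2\beta(y)\,d\mu(y),\qquad W(s)^2=\int_U|\nabla f|^2(sy)\,d\mu(y).
\]
All norms on $S$ are $L^2(d_rs)$ norms. By \eqref{unfold}, $\|F\|<\infty$ and $\|W\|^2\le C\int|\nabla f|^2d\mu$.

The numbers $F(s)$ and $F(sg_i)$ are $L^2$ norms of $f\circ s$ for fixed probability measures of bounded density on $U$. By the Poincar\'e inequality on $U$, each is within $CW(s)$ of the absolute value of the mean of $f\circ s$ on $U$. Thus $|F(s)-F(sg_i)|\le CW(s)$. Right invariance of $d_rs$ now gives, for measurable $E\subset S$,
\begin{equation}\label{shift}
\|F\|_E\le\|F\|_{Eg_i}+C\|W\|_E .
\end{equation}

Put $\omega(s)=\sigma(s)^{-1}\zeta$, so that $\omega(sg)=\sigma(g)^{-1}\omega(s)$. Partition $S$ into
\[
E_0=\omega^{-1}(\mathbb D),\qquad E_j=\omega^{-1}\big(\sigma(g_1)^j\mathbb D\setminus\sigma(g_1)^{j-1}\mathbb D\big)\quad(j\ge1).
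\]
The sets $E_0g_1$ and $E_0g_2$ are disjoint subsets of $E_0$. On one of them the norm of $F$ is at most $2^{-1/2}\|F\|_{E_0}$, so \eqref{shift} yields $\|F\|_{E_0}\le C\|W\|_{E_0}$. For $j\ge1$ we have $E_jg_1\subset E_{j-1}$. By induction,
\[
\|F\|_{E_j}\le C\sum_{i=0}^j\|W\|_{E_i}.
\]
Hardy's inequality for sequences gives $\sum_j(j+1)^{-2}\|F\|_{E_j}^2\le C\|W\|^2$.

Finally, $N_\zeta(sy)^2=1+e^{-2t(y)}|z(y)-\omega(s)|^2$. Hence $1+\log N_\zeta(sy)\ge c(j+1)$ for $s\in E_j$ and $y\in\supp\beta$. The lemma follows from \eqref{unfold} with $w=\beta$.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{mass}
For every bounded open set $\Omega$ and every $\zeta\in\CC$,
\[
\int_\Omega\frac{u^2}{N_\zeta^2}\,dx\le C(\lambda_1-\lambda_0)^{3/2}.
\]
\end{proposition}

Lemma \ref{hardy} alone would give the exponent $1$. We gain the extra half by using the equation for $u$ and dividing by a function that is almost $L$-harmonic. Quotients of positive solutions play a similar role in the theory of optimal Hardy weights \cite{DFP}.

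\begin{proof}
Write $\eps=\lambda_1-\lambda_0$, $N=N_\zeta$ and $\varphi=u/h$. Norms are now those of $L^2(\mu)$. By \eqref{transform}, $-L\varphi=\eps\varphi$ in $\Omega$, $\|\varphi\|=1$ and $\|\nabla\varphi\|^2=\eps$.

Let $r=A+\log N$, with $A\ge1$ to be chosen, and let $f=\varphi/r\in H_0^1(\Omega)$. Lemma \ref{hardy}, applied to $\varphi$, gives $\|f\|\le C\eps^{1/2}$. Since
\[
\langle\nabla\varphi,\nabla f\rangle=r|\nabla f|^2+\tfrac12\langle\nabla r,\nabla f^2\rangle ,
\]
testing the equation for $\varphi$ against $f$ gives
\[
\int r|\nabla f|^2d\mu=\eps\int\varphi f\,d\mu+\frac12\int f^2\,Lr\,d\mu .
\]
The first term on the right is at most $C\eps^{3/2}$. By \eqref{derivatives}, $|Lr|\le C/N\le C(1+\log N)^{-2}$. So Lemma \ref{hardy} bounds the second term by $C_1\|\nabla f\|^2$, with $C_1$ independent of $A$. The left side is at least $A\|\nabla f\|^2$. Choosing $A=C_1+1$, we obtain $\|\nabla f\|^2\le C\eps^{3/2}$. A third application of Lemma \ref{hardy} gives
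\[
\int\frac{u^2}{N^2}\,dx=\int\frac{r^2f^2}{N^2}\,d\mu\le C\int\frac{f^2}{(1+\log N)^2}\,d\mu\le C\eps^{3/2}.\qedhere
\]
\end{proof}

\section{Estimating the fundamental gap from above}\label{above}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The argument applies to all the spaces of Section \ref{spaces}, so it also proves the last assertion of Theorem \ref{covers}. Put $\eps=\lambda_1-\lambda_0$.

Let $\nu$ be the law of $z(x)+e^{t(x)}\xi$, where $x$ has law $u^2dx$ and $\xi$ is independent and uniform in the unit disc. This measure has no atoms. By (A3) there are $k$ annuli $A_i=\{r_i\le|\zeta-\zeta_i|<R_i\}$ with disjoint doubles $2A_i$ and $\nu(A_i)\ge c_0/k$.

Choose Lipschitz functions $\psi_i:\CC\to[0,1]$ that vanish off $2A_i$, equal $1$ where $\frac34r_i\le|\zeta-\zeta_i|\le\frac32R_i$, and satisfy $|\nabla\psi_i|\le C/|\zeta-\zeta_i|$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[4,\infty)$. Set
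\[
w_i=e^{-t}|z-\zeta_i|,\qquad f_i=\psi_i(z)\,\chi(w_i).
\]
We have $N_{\zeta_i}^2=1+w_i^2$, $|\nabla z|\le Ce^t$ and $|\nabla w_i|\le C(1+w_i)$. Hence $|\nabla f_i|\le C/N_{\zeta_i}$, and Proposition \ref{mass} gives
\[
\int|\nabla f_i|^2u^2dx\le C\eps^{3/2}.
\]
If $z+e^t\xi\in A_i$ and $w_i\ge4$, then $\frac45r_i\le|z-\zeta_i|\le\frac43R_i$, so $f_i=1$. Using Proposition \ref{mass} again,
\[
\int f_i^2u^2dx\ge\frac{c_0}k-17\int\frac{u^2}{N_{\zeta_i}^2}\,dx\ge\frac{c_0}{2k},
\]
provided $k\eps^{3/2}$ is small. At each point at most one $f_i$ is nonzero. So \eqref{ground} and the min--max principle, applied to $f_1u,\dots,f_ku$, give \eqref{universal}. The last assertion follows from Lemma \ref{rough}.
\end{proof}

The domains of \cite{B1} are pieces of tubes about a geodesic. In higher rank, such tubes can be cut out by horoballs.

\begin{proof}[Proof of Theorem \ref{symmetric}(ii)]
Here $S=AN$, and we take $o$ so that $Ao$ is a maximal flat. Let $\mathfrak a$ be the Lie algebra of $A$ and $\ell=\dim\mathfrak a\ge2$. Since $\log|a|$ vanishes on $N=[S,S]$, it defines a nonzero linear form $\alpha$ on $\mathfrak a$. Choose an orthonormal basis $H_1,\dots,H_{\ell-1},T$ of $\mathfrak a$ with $H_1$ regular and $\alpha(T)\ne0$.

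For a unit vector $H\in\mathfrak a$, let $b_H$ be the Busemann function of the ray $e^{\tau H}o$, with $b_H(o)=0$. It is convex and $1$-Lipschitz, and $b_H(e^{H'}x)=b_H(x)-\langle H,H'\rangle$ for $H'\in\mathfrak a$. Thus
\[
\Phi=\max_{j<\ell}\max\{b_{H_j},b_{-H_j}\}
\]
is convex and invariant under the flow $e^{\tau T}$.

As $H_1$ is regular, $b_{H_1}+b_{-H_1}$ is nonnegative and vanishes exactly on $Ao$. Hence $\Phi\ge0$, with equality exactly on the geodesic $\gamma=\{e^{\tau T}o\}$. The flow is cocompact on $\{\dist(\cdot,\gamma)=1\}$, so $\Phi\ge c$ there. By convexity, $\Phi\ge c\dist(\cdot,\gamma)$ at larger distances. The tube $U=\{\Phi<R\}$ therefore contains $B_R$ and lies within distance $CR$ of $\gamma$.

Let $\zeta$ be the fixed point of the group $\sigma(e^{\tau T})$, and put $p=\log q_\zeta/(2\alpha(T))$. Then $p(e^{\tau T}x)=p(x)+\tau$, and $|\nabla p|\le C/N_\zeta\le C$ by \eqref{derivatives}. Consequently $U\cap\{|p|<2R\}\subset B_{MR}$ for a constant $M\ge1$. Define
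\[
\Omega=U\cap\{b_T<MR\}\cap\{b_{-T}<MR\}.
\]
This is an intersection of $2\ell$ horoballs. It contains $U\cap\{|p|<2R\}$, and $B_R\subset\Omega\subset B_{CR}$.

Let $\lambda(U)$ be the bottom of the Dirichlet spectrum of $U$. Choose a bounded open set $U'$ with $B_R\subset U'\subset U$ and $\lambda_1(U')\le\lambda(U)+R^{-5}$, and let $u$ be its first eigenfunction. Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$, and put $\chi_j=\chi(p/R-j)$. By Proposition \ref{mass} and Lemma \ref{rough},
\[
\sum_j\int|\nabla\chi_j|^2u^2dx\le\frac C{R^2}\int\frac{u^2}{N_\zeta^2}\,dx\le CR^{-5}.
\]
By \eqref{ground}, some $\chi_ju$ has Rayleigh quotient at most $\lambda(U)+CR^{-5}$. The flow carries this function to one on $U\cap\{0<p<2R\}$ and to one on $U\cap\{-2R<p<0\}$. Hence $\lambda_2(\Omega)\le\lambda(U)+CR^{-5}$, while $\lambda_1(\Omega)\ge\lambda(U)$.
\end{proof}

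\section{Estimating the fundamental gap from below}\label{below}

\subsection{Spaces with the doubling property}

\begin{lemma}\label{doubling}
Let $(Y,\mathsf m)$ be as in (A4). Let $R$ be large and $B_R\subset\Omega\subset B_{R+1}$. Then
\[
cR^{-2}\le\Gamma(\Omega)\le\lambda_2(\Omega)\le CR^{-2}.
\]
The first eigenfunction $\psi_1\ge0$, normalized by $\int\psi_1^2\,d\mathsf m=\mathsf m(B_R)$, satisfies $\psi_1\le C$ on $\Omega$ and $\psi_1\ge c$ on $B_{R/2}$.
\end{lemma}

\begin{proof}
Distance cutoffs on two disjoint balls of radius $R/4$ give $\lambda_2\le CR^{-2}$. Put $V=\mathsf m(B_R)$, and let $\psi_2\perp\psi_1$ be a second eigenfunction with $\int\psi_2^2\,d\mathsf m=V$. The Dirichlet heat kernel is dominated by the heat kernel $p_\tau$ of $Y$, so
\[
|\psi_i(x)|\le e^{\lambda_iR^2}p_{2R^2}(x,x)^{1/2}V^{1/2}\le C_1 .
\]

By annular decay we can fix $\eta\in(0,\frac12)$ such that $B'=B_{(1-\eta)R}$ satisfies $\mathsf m(\Omega\setminus B')\le V/(4C_1^2)$ for all large $R$. Then $\int_{B'}\psi_1^2\,d\mathsf m\ge V/2$. Apply the Harnack inequality along chains of balls of radius $\eta R/2$ centred on segments to $o$. This gives $\psi_1\ge c$ on $B'$.

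Let $f=\psi_2/\psi_1$ on the component of $\Omega$ containing $B_R$. Approximate $\psi_2$ there by compactly supported functions and use \eqref{ground}. We get $\int_{B'}|\nabla f|^2\psi_1^2\,d\mathsf m\le\Gamma V$.

Let $b$ be the mean of $f$ on $B'$, and put $v=(\psi_2-b\psi_1)/\sqrt{1+b^2}$. Then $\int v^2d\mathsf m=V$ and $v^2\le2C_1^2$. The Poincar\'e inequality on $B'$ now gives
\[
\frac V2\le\int_{B'}v^2d\mathsf m\le C_1^2\int_{B'}(f-b)^2d\mathsf m\le CR^2\,\Gamma V.\qedhere
\]
\end{proof}

By (A4), this proves Theorem \ref{main}(i).

\subsection{Symmetric spaces}
Write $X=G/K$, with $G$ the identity component of the isometry group. Let $Y\subset\mathfrak a$ be the closed positive Weyl chamber and $\ell=\dim\mathfrak a$. Let $\Sigma^+$ be the set of positive roots, with multiplicities $m_\gamma$, and let $\Sigma_0^+$ be the set of indivisible ones. In polar coordinates $x=ke^Ho$, the volume element is a multiple of $J(H)\,dH\,dk$. Here $J=\prod_{\Sigma^+}\sinh^{m_\gamma}\gamma$, and $dk$ is normalized Haar measure.

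We divide by the ground spherical function $\varphi_0$, as in \cite{ABJ}. Writing $\asymp$ for equality up to bounded factors, (A5) gives
\begin{equation}\label{weight}
\varphi_0^2J\asymp\varpi:=\prod_{\gamma\in\Sigma^+}\min\{1,\gamma\}^{m_\gamma}\prod_{\gamma\in\Sigma_0^+}(1+\gamma)^2\quad\text{on }Y.
\end{equation}
The weight $\varpi$ is a product of $n$ nonnegative concave functions for some $n$, so $\varpi^{1/n}$ is concave. In particular $\varpi(\frac12(H+H'))\ge2^{-n}\varpi(H')$, which gives the doubling property. The Poincar\'e inequality on balls of $Y$ follows from (A6). Both properties pass to the comparable measure $d\mathsf m=\varphi_0^2J\,dH$, so Lemma \ref{doubling} applies to $(Y,\mathsf m)$.

\begin{proof}[Proof of Theorem \ref{symmetric}(i)]
The upper bound is contained in Theorem \ref{main}(ii).

The first eigenfunction $u$ of $B_R\subset X$ is $K$-invariant. So it is a multiple of $\varphi_0\psi_1$, where $\psi_1$ is the first eigenfunction of $\{|H|<R\}$ in $(Y,\mathsf m)$. Thus $u^2dx=d\nu(H)\,dk$, where $d\nu=\psi_1^2\,d\mathsf m/\mathsf m(\{|H|<R\})$.

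Let $f$ be smooth on $X$. Write $f(k,H)=f(ke^Ho)$ and
\[
F(k)=\int f(k,H)\,d\nu(H),\qquad\mathcal E=\int|\nabla f|^2u^2dx .
\]
By \eqref{poincare} and the remark after it, it suffices to find a constant $b$ with $\int(f-b)^2u^2dx\le CR^3\mathcal E$. Lemma \ref{doubling} and \eqref{poincare} on $Y$, applied for each $k$, give
\begin{equation}\label{radial}
\iint(f-F)^2d\nu\,dk\le CR^2\mathcal E .
\end{equation}
It remains to control $F$. We do this one wall of $Y$ at a time.

Fix a simple root $\alpha$ and use the simple roots as coordinates on $Y$. Consider the box
\[
\Pi=\{1\le\alpha\le2\kappa R,\quad\kappa R\le\alpha'\le2\kappa R\ \text{ for all simple }\alpha'\ne\alpha\},
\]
with $\kappa>0$ fixed so that $\Pi\subset\{|H|<R/2\}$. Every $\gamma\in\Sigma_0^+\setminus\{\alpha\}$ involves another simple root, so $\gamma\asymp R$ on $\Pi$. Also $\mathsf m(\{|H|<R\})\asymp R^{2|\Sigma_0^+|+\ell}$. By \eqref{weight} and Lemma \ref{doubling},
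\[
d\nu\asymp\alpha(H)^2R^{-2-\ell}\,dH\quad\text{on }\Pi .
\]
In particular, the layer $\Pi_0=\Pi\cap\{\alpha\le2\}$ has $\nu(\Pi_0)\asymp R^{-3}$.

For a function $g$ on $[1,2\kappa R]$, the Cauchy--Schwarz inequality bounds the square of its oscillation by $\int g'(\tau)^2\tau^2d\tau$. Hence
\[
\int_1^2g^2\tau^2d\tau\le C\int_1^{2\kappa R}\big(g'^2+R^{-3}g^2\big)\,\tau^2d\tau .
\]
Apply this to $f-F$ in the variable $\tau=\alpha(H)$, integrate over the other variables, and use \eqref{radial}. We obtain
\begin{equation}\label{wall}
\int_K\int_{\Pi_0}(f-F)^2d\nu\,dk\le C\mathcal E .
\end{equation}

Let $K_\alpha$ be the identity component of the centralizer of $\ker\alpha$ in $K$. Each $k'\in K_\alpha$ is $e^Z$ for some $Z$ in its Lie algebra with $|Z|\le C$. Such a $Z$ has components only in the root spaces of $0,\pm\alpha,\pm2\alpha$. So for $H\in\Pi_0$ the curve $ke^{\tau Z}e^Ho$ has speed at most $C|\mathrm{Ad}(e^{-H})Z|\le C$. By invariance of $dk$,
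\[
\int_K\int_{\Pi_0}\big(f(kk',H)-f(k,H)\big)^2d\nu\,dk\le C\mathcal E .
\]
Combining this with \eqref{wall} and $\nu(\Pi_0)\asymp R^{-3}$, we find
\begin{equation}\label{angular}
\|F(\cdot\,k')-F\|_{L^2(K)}^2\le CR^3\mathcal E\qquad(k'\in K_\alpha).
\end{equation}

The simple root spaces generate the sum of the positive root spaces. Hence the Lie algebras of the $K_\alpha$ generate that of $K$, and the $K_\alpha$ generate the connected group $K$. By Baire's theorem and compactness, every element of $K$ is a product of a bounded number of elements of the $K_\alpha$. So \eqref{angular} holds for all $k'\in K$, with a larger $C$. Averaging over $k'$ gives $\|F-b\|_{L^2(K)}^2\le CR^3\mathcal E$ for $b=\int F\,dk$. Together with \eqref{radial}, this completes the proof.
\end{proof}

\section{Estimating the fundamental gap on covers}\label{coversection}

Now $X$ and $G$ are as in Theorem \ref{covers}. Let $u$ be the first eigenfunction of $\Omega$, and let $v\in H_0^1(\Omega)$ be nonnegative with $\|v\|=1$ in $L^2(X)$. Then $\|v-u\|^2\le2(1-\langle v,u\rangle^2)$, so expanding $v$ in eigenfunctions gives
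\begin{equation}\label{stability}
\Gamma(\Omega)\,\|v-u\|^2\le2\Big(\int|\nabla v|^2dx-\lambda_1(\Omega)\Big).
\end{equation}

\begin{proposition}\label{nonamenable}
If $G$ is not amenable, there is $d>0$ such that, for all $R>0$,
\[
\int_{R+d}^\infty\Gamma(B_r)\,dr\le C\big(\lambda_1(B_R)-\lambda_0\big).
\]
\end{proposition}

\begin{proof}
The representation of $G$ on $L^2(X)$ is a multiple of the regular one, so it has no almost invariant vectors. Thus there are $g_1,\dots,g_n\in G$ and $\kappa>0$ with $\max_i\|v\circ g_i-v\|\ge\kappa\|v\|$ for all $v$.

Let $d=\max_i\dist(o,g_io)$, and let $v$ be the first eigenfunction of $B_r$. Apply \eqref{stability} in $B_{r+d}$ to $v$ and to each $v\circ g_i$. The triangle inequality gives
\[
\kappa^2\,\Gamma(B_{r+d})\le8\big(\lambda_1(B_r)-\lambda_1(B_{r+d})\big).
\]
Integrate over $r\ge R$. The right side telescopes, because $\lambda_1(B_r)$ decreases to $\lambda_0$.
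\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
If (a) holds, then $X$ has polynomial growth, and Lemma \ref{doubling} gives (b) and (c).

Suppose (c) holds and the dimension is finite. By Proposition \ref{nonamenable} and Lemma \ref{rough}, $G$ must be amenable. Then $\lambda_0=0$ by (A7), so $\lambda_1\le CR^{-2}$ for $R$-round sets. This gives (b).

It remains to show that (b) implies (a). From now on $c$ is the constant in (b). Disjoint translates of a test function show that $\lambda_2(B_R)\to\lambda_0$. So (b) forces $\lambda_0=0$.

Choose a Morse function $\varrho$ with $|\varrho-\dist(o,\cdot)|<\frac12$. The sets $\{\varrho<\tau\}$ are $(\tau-\frac12)$-round. Their boundaries are smooth outside finitely many points, which have zero capacity, so their first eigenvalue is continuous in $\tau$. We can therefore pick among them $\Omega_0\subset\Omega_1\subset\cdots$, all satisfying (b), with
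\[
\Lambda_j:=\lambda_1(\Omega_j)=(1+c/100)^{-j}\Lambda_0 .
\]
Let $u_j$ be their first eigenfunctions. By \eqref{stability}, $\|u_j-u_{j+1}\|^2\le1/50$.

\emph{Each $u_j$ is essentially constant.} Take $f=\log(u_j+\eta)$ in \eqref{poincare}. The right side is at most $\int|\nabla u_j|^2=\Lambda_j$. Letting $\eta\to0$, we find that $\log u_j$ has variance at most $1/c$ for the measure $u_j^2dx$. Let $m_j$ be its mean and $M=10/\sqrt c$. By Chebyshev's inequality,
\[
\int_{A_j}u_j^2dx\ge0.99,\qquad\text{where }A_j=\{|\log u_j-m_j|\le M\}.
\]

\emph{These constants decrease slowly.} Suppose that $m_{j+1}<m_j-2M-\log2$. Then $u_{j+1}\le u_j/2$ on $A_j\cap A_{j+1}$, and so
\begin{align*}
\sqrt{0.99}\le\|u_j\|_{A_j}&\le\|u_j-u_{j+1}\|+\|u_{j+1}\|_{A_j\cap A_{j+1}}+\|u_{j+1}\|_{X\setminus A_{j+1}}\\
&\le0.15+0.5+0.1,
\end{align*}
which is false. Hence $m_j\ge m_0-Cj$.

\emph{The growth is polynomial.} Put $\delta_j=\frac12e^{m_j-M}$ and $U_j=\{u_j>\delta_j\}$. Then $\vol(U_j)\le\delta_j^{-2}\le Ce^{Cj}$. The function $(u_j-\delta_j)_+$ is at least $u_j/2$ on $A_j$, so $\lambda_1(U_j)\le5\Lambda_j$. Let $C_0$ be the constant in (A7) and $r_j=(6C_0\Lambda_j)^{-1/2}$. Then $\lambda_1(U_j)<1/(C_0r_j^2)$, so for large $j$,
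\[
\vol(B_{r_j})\le C_0\vol(U_j)\le Ce^{Cj}.
\]
The $r_j$ form an increasing geometric sequence. Thus $X$, and hence $G$, has polynomial growth, and Gromov's theorem gives (a).
\end{proof}

\section{Appendix}

These are the results from the literature used above.

\textbf{(A1)} A connected Lie group has polynomial growth if all eigenvalues of all the maps $\operatorname{ad}Y$ are purely imaginary, and exponential growth otherwise \cite{Gui,Jen}. A polycyclic group has a subgroup of finite index which is a cocompact lattice in a connected solvable Lie group \cite[Chapter IV]{Rag}. A finitely generated group has polynomial growth exactly when it is virtually nilpotent \cite{Gro}. A manifold has the same growth type as any closed cocompact group of its isometries.

\textbf{(A2)} A space has \emph{finite asymptotic Assouad--Nagata dimension} if there are $n$ and $C$ with the following property. For each $r\ge1$, it has a cover by sets of diameter at most $Cr$ such that each ball of radius $r$ meets at most $n+1$ of them. This property is invariant under quasi-isometry. Connected Lie groups and polycyclic groups have it \cite{HP}, and hence so do homogeneous manifolds.

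\textbf{(A3)} There is $c_0>0$ with the following property \cite{GNY}. For each atomless probability measure $\nu$ on $\CC$ and each $k\ge1$, there are $k$ annuli $\{r_i\le|\zeta-\zeta_i|<R_i\}$, with $r_i\ge0$, each of measure at least $c_0/k$, whose doubles $\{r_i/2\le|\zeta-\zeta_i|<2R_i\}$ are disjoint.

\textbf{(A4)} Let $(Y,\mathsf m)$ be a complete noncompact Riemannian manifold with its volume, or a closed convex Euclidean cone with a continuous weight that is positive in its interior. Equip $Y$ with the form $\int|\nabla f|^2d\mathsf m$, with no condition on the boundary of the cone. Assume that for all balls $B=B(x,r)$,
\[
\mathsf m(B(x,2r))\le C\mathsf m(B),\qquad\min_b\int_B(f-b)^2d\mathsf m\le Cr^2\int_B|\nabla f|^2d\mathsf m .
\]
Then the following hold \cite{SC,Stu,Buc}.
\begin{itemize}
\item The heat kernel satisfies $p_\tau(x,x)\le C/\mathsf m(B(x,\sqrt\tau))$.
\item (Harnack inequality.) A nonnegative solution $\psi$ of the eigenvalue equation in $B(x,2r)$, with $0\le\lambda r^2\le\Lambda$, satisfies $\sup_B\psi\le C_\Lambda\inf_B\psi$.
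\item (Annular decay.) For some $\theta>0$ and all $\eta\in(0,1)$, we have $\mathsf m(B\setminus B(x,(1-\eta)r))\le C\eta^\theta\mathsf m(B)$.
\end{itemize}
The assumptions hold for homogeneous manifolds, and for normal covers of closed manifolds, that have polynomial growth \cite{CS2,SC}.

\textbf{(A5)} On a symmetric space of noncompact type, let $\rho=\frac12\sum_{\Sigma^+}m_\gamma\gamma$. The ground spherical function is positive and $K$-invariant, and $-\Delta\varphi_0=|\rho|^2\varphi_0$. On the closed positive chamber it satisfies \cite{Ank}
\[
\varphi_0(e^Ho)\asymp e^{-\rho(H)}\prod_{\gamma\in\Sigma_0^+}(1+\gamma(H)).
\]

\textbf{(A6)} Let $\varpi$ be a positive power of a nonnegative concave function on a convex Euclidean domain of diameter $D$. Then $\min_b\int(f-b)^2\varpi\le(D/\pi)^2\int|\nabla f|^2\varpi$ \cite{CW}.

\textbf{(A7)} Let $X$ be an infinite normal cover of a closed manifold. If the deck group is amenable, then $\lambda_0=0$ \cite{Bro}. For any deck group there is $C_0$ such that, for $r\ge1$, every bounded open set $U$ with $C_0\vol(U)\le\vol(B_r)$ has $\lambda_1(U)\ge1/(C_0r^2)$. This is the isoperimetric inequality of \cite{CS1} combined with Cheeger's inequality.

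\end{document}
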